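\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Hom}{\operatorname{Hom}}
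\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title{On the structure of non-Noetherian Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to pseudo-isomorphism, the Iwasawa modules of $\mathbb G_m$ over a class of $\ZZ_p^\NN$-towers of function fields that includes the Drinfeld modular towers. For the latter the $\mu$-invariant vanishes, and each character component of the primitive Stickelberger element is a unit or is irreducible. In the Carlitz tower, each non-trivial component of the class group is the cokernel of a generic matrix. We also extend the underlying structure theorem of Burns, Daoud and Liang.
\end{abstract}

\maketitle

\section{Introduction}

Fix a global function field $k$ of characteristic $p$ and an abelian extension $K/k$, unramified outside a finite set $\Sigma$, whose group $\Gamma$ is the product of $\ZZ_p^\NN$ and a finite group $G$. The main examples are the Drinfeld modular towers. For these, Angl\`es, Bandini, Bars and Longhi \cite{abbl}, Bandini and Coscelli \cite{bc} and Bley and Popescu \cite{bp} expressed Fitting ideals of Iwasawa modules over the non-Noetherian ring $A=\ZZ_p[[\Gamma]]$ in terms of a Stickelberger element $\theta$. Burns, Daoud and Liang \cite{bdl} then proved a structure theorem for finitely presented torsion modules and applied it to a limit $M$ of Weil-\'etale cohomology groups. Assuming that $|G|$ lies in no height one prime in the support of $M$, they obtained a pseudo-isomorphism from $M$ to a direct sum of modules $A/\fp^e$. This leaves open when the assumption holds, how many primes occur, and what the exponents are.

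We sharpen both of their theorems. On the algebraic side, we prove a local--global principle over an arbitrary commutative ring (Theorem \ref{algebra}). It needs no semisimplicity of the total quotient ring and no finite generation of primes. When the height one support is finite, it does not need finite presentation either. Two examples show that the restrictions that remain in \cite[Th.~2.3(i)]{bdl} cannot simply be removed.

Our main results are arithmetic. They concern extensions $K$ that contain almost all of the maximal abelian pro-$p$ extension of $k$ unramified outside one place. For these we show that the assumption on $|G|$ always holds and that every exponent $e$ equals one. Under a further condition, which every Drinfeld modular tower satisfies, each character of $G$ contributes at most one prime besides the Euler factors (Theorem \ref{main} and Corollary \ref{towers}). For many characters we determine $M$ up to isomorphism: in suitable power series coordinates it is the cokernel of a matrix whose entries are independent variables (Theorem \ref{generic}). Neither hypothesis on $K$ in Theorem \ref{main} can be omitted (Remarks \ref{mu} and \ref{reducible}).

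The vanishing of $\mu$ was proved for the non-trivial characters of the Carlitz tower in \cite{abbl}. The closest precedent for irreducibility is due to Kueh, Lai and Tan \cite{klt}. They enlarge $\Sigma$ until the class group has order prime to $p$, and then enlarge the tower until Gross's regulator is a generic determinant. We borrow their use of generic determinants. However, we keep $K$ and $\Sigma$ fixed, and so must treat the class group itself. We do this by showing that the derivatives of a presentation matrix of $M$ account for almost all of its first-order deformations. These derivatives are cup products, as in Nekov\'a\v r's theory of height pairings \cite{nek}. Their non-degeneracy comes from a variant of the local Leopoldt theorem for function fields (cf.\ Kisilevsky \cite{kis}).

\section{Structure theory over commutative rings}

In this section $A$ is any commutative ring. A module is \emph{torsion} if each element is killed by a non-zero-divisor, and \emph{pseudo-null} if it vanishes at every prime of height at most one. A \emph{pseudo-isomorphism} is a map with pseudo-null kernel and cokernel. For a torsion module $M$, let $\cP(M)$ be the set of height one primes in its support, with the Zariski topology. A \emph{valuation ring} is a ring whose ideals are totally ordered.

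Condition (P$_1$) of \cite{bdl} asks that $A_\fp$ be a valuation ring whenever $\fp$ is maximal among the primes contained in the union of the members of $\cP(M)$. For finitely presented torsion $M$ satisfying (P$_1$), \cite[Th.~2.3]{bdl} gives a pseudo-isomorphism from $M\oplus N$, for some $N$, to a finite direct sum of cyclic modules. It gives $N=0$ if, in addition, the total quotient ring is semisimple and $\cP(M)$ is a finite set of finitely generated ideals.

\subsection{A local--global principle}

\begin{theorem}\label{algebra}
Let $M$ be a finitely generated torsion $A$-module. Assume either that $\cP(M)$ is finite, or that $M$ is finitely presented and $\cP(M)$ is quasi-compact.
\begin{itemize}
\item[(i)] There is a pseudo-isomorphism from $M$ to a finite direct sum of cyclic modules if and only if $M_\fp$ is a direct sum of cyclic $A_\fp$-modules for every $\fp\in\cP(M)$. This is so if $M$ is finitely presented and each such $A_\fp$ is a valuation ring.
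\item[(ii)] If $\cP(M)$ is finite and $\fp A_\fp$ is principal for each $\fp\in\cP(M)$, then there is a pseudo-isomorphism $M\to\bigoplus_{\fp\in\cP(M)}\bigoplus_{i=1}^{n_\fp}A/\fp^{(e_{\fp,i})}$. If $M$ is finitely presented, ordinary powers may replace the symbolic powers.
\end{itemize}
\end{theorem}

\begin{proof}
The annihilator of $M$ contains a non-zero-divisor, so each $\fp\in\cP(M)$ is minimal over it. Therefore:
\begin{itemize}
\item[($\dagger$)] if $x\in\fp\in\cP(M)$, then a power of $x$ kills $M_{\fp'}$ for all $\fp'$ in a neighbourhood of $\fp$.
\end{itemize}
In particular, the basic open subsets of $\cP(M)$ are closed.

Necessity in (i) is clear, and the last sentence of (i) follows from Warfield \cite{war}. For sufficiency, fix $\fp\in\cP(M)$. We first find a map from $M$ to a finite direct sum $E$ of cyclic modules that is bijective at each point of an open and closed neighbourhood of $\fp$. If $M$ is finitely presented, then so are the cyclic summands of $M_\fp$. We lift them to finitely presented cyclic $A$-modules, extend the isomorphism to a basic open set and clear denominators. If $\cP(M)$ is finite, then it is discrete. In this case let $E\subseteq M_\fp$ be the $A$-span of generators of the cyclic summands. Some $s\notin\fp$ carries the image of $M$ into $E$, and multiplication by $s$ is the required map.

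By quasi-compactness, $\cP(M)$ is a finite disjoint union of open and closed sets $U_j$ that carry such maps $M\to E_j$. Let $E_j'$ be the image of $E_j$ in $\prod_{\fp\in U_j}(E_j)_\fp$. It is again a direct sum of cyclic modules, and $E_j\to E_j'$ is bijective at each $\fp\in U_j$. Let $\fq\notin U_j$ have height at most one. Each $\fp\in U_j$ contains an element outside $\fq$. By ($\dagger$) and the quasi-compactness of $U_j$, a product of such elements kills $M_\fp\cong(E_j)_\fp$ for all $\fp\in U_j$. Hence $(E'_j)_\fq=0$, and $M\to\bigoplus_jE'_j$ is a pseudo-isomorphism.

In (ii), the maximal ideal of $(A/\mathrm{Ann}\,M)_\fp$ is principal and nilpotent. So $M_\fp$ is a direct sum of modules $A_\fp/\fp^eA_\fp$, and the construction above yields the modules $A/\fp^{(e)}$. If $M$ is finitely presented, then $\Hom_A(M,-)$ commutes with localisation, and we can use $A/\fp^e$ instead.
\end{proof}

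Part (ii) contains \cite[Th.~2.3(ii)(a)]{bdl}. It also covers all finitely generated torsion modules over Krull domains, where the argument is essentially that of Bourbaki \cite[Chap.~VII, \S4]{bou}.

\subsection{Two counterexamples}

\begin{example}
\emph{The module $N$ in \cite[Th.~2.3(i)]{bdl} cannot always be taken to be zero, even over a Pr\"ufer domain and with arbitrary cyclic modules allowed.} In particular, quasi-compactness cannot be omitted from Theorem \ref{algebra}.

Let $D=\ZZ[\sqrt{-5}]$, with fraction field $F$, and let $\fb$ be a non-principal ideal. For each maximal ideal $\fm$ and each $n\ge1$, choose $x_{\fm,n}\in\widehat D_\fm$ of valuation $n$ and transcendental over $F$. Put
\[A=\{f\in F[X]: f(x_{\fm,n})\in\widehat D_\fm\text{ for all }\fm,n\},\qquad M=\fb\otimes_DA/XA.\]
The ring $A$ contains the ring of integer-valued polynomials on $D$, which is Pr\"ufer \cite[Chap.~VI]{cc}. So $A$ is Pr\"ufer and (P$_1$) holds. The discrete valuation rings $F[X]_{(X)}$ and $V_{\fm,n}=\{f\in F(X):f(x_{\fm,n})\in\widehat D_\fm\}$ contain $A$, and so are its localisations at height one primes. Also $f(0)\in D$ for $f\in A$, since $x_{\fm,n}\to0$.

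Suppose that $(\varphi_i):M\to\bigoplus_{i=0}^rA/L_i$ is a pseudo-isomorphism. As $M$ has length one over $F[X]_{(X)}$, we may assume that each $L_i$ with $i>0$ contains an element $f_i$ with $f_i(0)\ne0$. The map $\varphi_0$ is induced by multiplication by some $g\in\fb^{-1}A$. Since $\fb$ is not principal, $g(0)\fb$ lies in some $\fm$. For large $n$, the ideal $g\fb V_{\fm,n}$ is then proper, and every $f_i$ has valuation less than $n$ in $V_{\fm,n}$. Localise at $V_{\fm,n}$. The surjectivity of $\varphi_0$ forces the summand with $i=0$ to vanish, and the others have length less than $n$. But $M$ becomes cyclic of length $n$, a contradiction.
\end{example}

\begin{example}
\emph{Condition (P$_1$) cannot be replaced in \cite[Th.~2.3(i)]{bdl} by the condition that all localisations at height one primes are discrete valuation rings.}

Let $V=\QQ[[t]]$. Let $A\subset\prod_{n\ge1}V$ consist of the sequences that are eventually equal to $f(t,nt)$ for some $f\in\QQ[x,y]$. Its local rings are those of the factors $V$ and those of $\QQ[x,y]$. Let $M$ be the quotient of $A^2$ by the vector $(x,y)$ and by $x^2A^2+y^2A^2$. Its localisation at the $n$th factor is $M_n\cong V/t\oplus V/t^2$.

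Suppose that $M\oplus N\to\bigoplus_iA/L_i$ is a pseudo-isomorphism to a finite sum. As $V/t^2$ has a local endomorphism ring, for each $n$ some component $M\to A/L_i$ induces a surjection $M_n\to V/t^2$. The same component does so for infinitely many $n$. If it sends the two generators to $a$ and $b$, then for these $n$ we have $a_n+nb_n\equiv0$ and $(a_n,b_n)\not\equiv(0,0)$ modulo $t$. This is impossible, because $a_n$ and $b_n$ are eventually constant modulo $t$.
\end{example}

\section{Weil-\'etale cohomology in wildly ramified towers}

\subsection{Group rings and full extensions}

Return to the setting of the introduction, with $\Gamma=\Gamma_0\times G$ and $\Gamma_0\cong\ZZ_p^\NN$. For a place $w$ of $k$, let $\Gamma_w$ be its decomposition group and put $G_w=\Gamma_w\cap G$. The \emph{rank} of $\Gamma_w$ is the $\ZZ_p$-rank of $\Gamma_w\cap\Gamma_0$. Let $I_w$ be the closed ideal of $A=\ZZ_p[[\Gamma]]$ generated by the $\gamma-1$ with $\gamma\in\Gamma_w$, and put $Y_w=A/I_w=\ZZ_p[[\Gamma/\Gamma_w]]$.

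Let $\cO$ be the valuation ring of a finite extension of $\QQ_p$. A topological basis $(\delta_i)$ of $\Gamma_0$ identifies $\cO[[\Gamma_0]]$ with $\varprojlim_n\cO[[X_1,\dots,X_n]]$, where $X_i=\delta_i-1$. This ring is factorial \cite[Th.~1]{nis}. We write $K_n$ for the fixed field of the $\delta_i$ with $i>n$, and put $A_n=\ZZ_p[[\Gal(K_n/k)]]$.

A character $\chi:G\to\overline\QQ_p^\times$ induces a surjection $\chi:A\to R_\chi:=\ZZ_p[\chi][[\Gamma_0]]$. Sums over $\chi$ are taken up to Galois conjugacy. Each height one prime of $A$ has the form $\fp=\chi^{-1}(fR_\chi)$ with $f$ a prime element. If $p\notin\fp$, then $A_\fp=(R_\chi)_{(f)}$.

For a place $v$ and a finite set $T$ of other places, let $k^{v,T}$ be the maximal abelian pro-$p$ extension of $k$ that is unramified outside $v$ and completely split at $T$. Put $\cG_T=\Gal(k^{v,T}/k)$.

\begin{definition}
We call $K$ \emph{full} at $v$ if it contains $k^{v,T}$ for some $T$. We call it \emph{almost full} at $v$ if $\Gal(k^{v,\emptyset}K/K)$ is topologically finitely generated.
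\end{definition}

Full implies almost full, since $\Gal(k^{v,\emptyset}/k^{v,T})$ is generated by Frobenius elements. By Artin--Schreier theory $\cG_\emptyset$ is not finitely generated, whereas its quotient by the inertia group of $v$ is. So if $K$ is almost full at $v$, then $v\in\Sigma$ and $\Gamma_v$ has infinite rank.

\subsection{Structure results}

\subsubsection{Statements}

As in \cite[\S3.2.1]{bdl}, we put
\[M=\varprojlim_F\ \ZZ_p\otimes H^1((\cO_F^\Sigma)_{W\text{\'et}},\mathbb G_m),\]
where $F$ runs over the finite extensions of $k$ in $K$ and $\cO_F^\Sigma$ is the ring of $\Sigma$-integers of $F$. We write $\Cl(\cO_K^\Sigma)_p$ and $\Pic^0(K)_p$ for the corresponding limits of $p$-parts of class groups. We write $\theta\in A$ for the limit of the values at $s=0$ of the $\Sigma$-truncated equivariant $L$-functions.

Our first statement complements \cite[Th.~3.6]{bdl} and makes no assumption on $K$ or $|G|$.

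\begin{proposition}\label{general}
\begin{itemize}
\item[(i)] $M$ is the cokernel of a square matrix whose determinant generates $A\theta$.
\item[(ii)] $M$ is torsion if and only if $\Gamma_w$ is infinite for every $w\in\Sigma$.
\item[(iii)] If each such $\Gamma_w$ has infinite image in $\Gal(K_n/k)$, then $X_{n+1}$ acts injectively on $A_{n+1}\otimes_AM$.
\end{itemize}
\end{proposition}

Fix $v\in\Sigma$ and put $\Sigma'=\Sigma\setminus\{v\}$. For a character $\chi$ of $G$, let $\Sigma_\chi$ be the set of $w\in\Sigma'$ such that $\Gamma_w$ has rank one and $\chi(G_w)=1$. For these $w$, write $\Gamma_w=G_w\times\gamma_w^{\ZZ_p}$ and $E_w=\chi(\gamma_w)-1$. Put
\[\theta^*_\chi=\chi(\theta)\Big/\prod_{w\in\Sigma_\chi}E_w.\]

\begin{theorem}\label{main}
Assume that $K$ is almost full at $v$ and that $\Gamma_w$ is infinite for every $w\in\Sigma$.
\begin{itemize}
\item[(i)] Each $\theta_\chi^*$ lies in $R_\chi$, is square-free, and is coprime to $p$ and to the $E_w$. No prime in $\cP(M)$ contains $p$.
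\item[(ii)] Put $\mathcal E=\bigoplus_\chi\bigoplus_fR_\chi/(f)$, where $f$ runs over the prime factors of $\theta^*_\chi$. There are pseudo-isomorphisms
\[M\to\mathcal E\oplus\bigoplus_{w\in\Sigma'}\ZZ_p[[\Gamma/\Gamma_w]]\qquad\text{and}\qquad\Cl(\cO_K^\Sigma)_p\to\mathcal E.\]
In particular, all the exponents $e_{\fp,i}$ of $M$ equal one.
\item[(iii)] Assume also that no two places in $\Sigma'$ have commensurable decomposition groups of rank at most two. Then, for every $\cO\supseteq\ZZ_p[\chi]$, the element $\theta^*_\chi$ is a unit or is irreducible in $\cO[[\Gamma_0]]$. Hence $\mathcal E=\bigoplus_\chi R_\chi/(\theta_\chi^*)$.
\end{itemize}
\end{theorem}

Write $G=\Delta\times H$, with $H$ the Sylow $p$-subgroup. A character $\chi$ of $\Delta$ determines a local direct factor $A_\chi=\ZZ_p[\chi][H][[\Gamma_0]]$ of $A$. Put $M_\chi=A_\chi\otimes_AM$.

\begin{theorem}\label{generic}
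Assume that $K$ is full at $v$. Let $\chi$ be a character of $\Delta$ that is non-trivial on $\Delta\cap\Gamma_w$ for every $w\in\Sigma'$, and let $d$ be the minimal number of generators of $M_\chi$. Then there is an isomorphism of topological $\ZZ_p[\chi][H]$-algebras
\[A_\chi\cong\ZZ_p[\chi][H][[(Z_{ij})_{1\le i,j\le d},Z_1,Z_2,\dots]]\]
under which $M_\chi$ is the cokernel of the matrix $(Z_{ij})$, and $\theta$ is a unit multiple of $\det(Z_{ij})$.
\end{theorem}

The condition on $\chi$ is empty if $\Sigma=\{v\}$.

\begin{corollary}\label{towers}
\begin{itemize}
\item[(i)] Let $K$ be a Drinfeld modular tower as in \cite{bp}: the union of the ray class fields of conductor $\mathfrak fv^n$ in which a fixed place $\infty$ splits completely. Let $\Sigma$ consist of $v$ and the divisors of $\mathfrak f$. Then each $\theta_\chi^*$ is a unit or an irreducible element prime to $p$, and there is a pseudo-isomorphism
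\[\Pic^0(K)_p\to\bigoplus_\chi R_\chi/(\theta_\chi^*).\]
\item[(ii)] Let $k=\FF_q(t)$. Let $K$ and $F$ be generated by the $v$-power torsion and the $v$-torsion of the Carlitz module, and let $\chi$ be a non-trivial character of $\Gal(F/k)$. Let $d$ be the minimal number of generators of the $\chi$-component of $\ZZ_p\otimes\Pic^0(F)$ over $\ZZ_p[\chi]$. Then, in suitable coordinates, the $\chi$-component of $\Pic^0(K)_p$ is the cokernel of a $d\times d$ matrix of independent variables.
\end{itemize}
\end{corollary}

\subsubsection{Preliminaries and the proof of Proposition \ref{general}}

We use two facts from \cite[\S\S3.2.3--3.2.4]{bdl}, whose proofs make no assumption on $|G|$. First, suppose that every $\Gamma_w$ with $w\in\Sigma$ is infinite; this is equivalent to \cite[Hyp.~3.5]{bdl}. Then there is an exact sequence
\begin{equation}\label{pres}
0\to A^d\xrightarrow{\Theta}A^d\to M\to0,\qquad A\det\Theta=A\theta.
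\end{equation}
Moreover, $\det\Theta$ is a non-zero-divisor in $A$, and also in $A_n$ for $n$ as in Proposition \ref{general}(iii). Second, if no place in $\Sigma$ splits completely, there are exact sequences
\begin{gather}
0\to\Cl(\cO_K^\Sigma)_p\to M\to\bigoplus\nolimits_{w\in\Sigma}Y_w\to\ZZ_p\to0,\label{cl}\\
Y^0\to\Pic^0(K)_p\to\Cl(\cO_K^\Sigma)_p\to Q\to0.\label{pic}
\end{gather}
Here $Q$ is a quotient of $\ZZ_p$, and $Y^0$ is a submodule of the sum of the $Y_w$ over those $w\in\Sigma$ with finite residue degree in $K$.

For a finite set $S\ni v$ of places, let $\Pi_S$ be the Galois group of the maximal extension of $k$ unramified outside $S$. Put $\Pi=\Pi_\Sigma$. Fix maps to these groups from the local absolute Galois groups $D_w$. For a profinite $A$-module $V$, let $\mathcal Z(V)$ be the set of tuples $(c,(y_w)_{w\in\Sigma'})$, with $c:\Pi\to V$ a continuous cocycle and $y_w\in V$, such that
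\[c|_{D_v}=0,\qquad c(\sigma)=(\sigma-1)y_w\quad(\sigma\in D_w,\ w\in\Sigma').\]

\begin{lemma}\label{represent}
There is a natural isomorphism $\Hom_{A,\mathrm{cont}}(M,V)\cong\mathcal Z(V)$.
\end{lemma}

\begin{proof}
It suffices to treat finite $V$. By the duality recalled in \cite[\S3.2.2]{bdl}, the term of $M$ at level $F$ is the Pontryagin dual of $H^1_c(\cO_F^\Sigma,\QQ_p/\ZZ_p)$, and is the module of coinvariants of the higher terms. By Shapiro's lemma, the functors $\Hom_{A,\mathrm{cont}}(M,-)$ and $H^1_c(\cO_k^\Sigma,-)$ therefore agree on the dual of $\ZZ_p[\Gal(F/k)]$. Both are left exact, since $H^0_c=0$. So they agree on $V$, which is the kernel of a map between finite sums of copies of such a dual. Finally, $H^1_c(\cO_k^\Sigma,V)$ classifies $V$-torsors with a local trivialisation at each place of $\Sigma$. Taking the trivialisation at $v$ as base point identifies it with $\mathcal Z(V)$.
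\end{proof}

From now on $(c,(y_w))\in\mathcal Z(M)$ is the universal element, and $N$ is the closed submodule of $M$ generated by $c(\Pi)$. The quotient $M/N$ represents the tuples with $c=0$. So there is an exact sequence
\begin{equation}\label{NMY}
0\to N\to M\xrightarrow{\eta}Y:=\bigoplus\nolimits_{w\in\Sigma'}Y_w\to0,
\end{equation}
where $\eta(y_w)$ is the element $1$ of $Y_w$.

\begin{proof}[Proof of Proposition \ref{general}]
Let $K'$ be the composite of $K$ with the constant $\ZZ_p$-extension. Its group is again the product of $\ZZ_p^\NN$ and a finite group, and all its decomposition groups are infinite. So \eqref{pres} holds for the corresponding $A'$ and $M'$. Lemma \ref{represent} gives $M=A\otimes_{A'}M'$, and (i) follows.

In (ii), sufficiency follows from \eqref{pres}. If $\Gamma_w$ is finite for some $w\in\Sigma$, take for $v$ a place with infinite inertia group. By \eqref{NMY}, $M$ then surjects onto $Y_w$, which is free over $\ZZ_p[[\Gamma_0]]$ and so is not torsion.

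In (iii), the snake lemma identifies the kernel of $X_{n+1}$ with the kernel of $\Theta$ on $A_n^d$, which is zero.
\end{proof}

The next lemma is our main arithmetic input.

\begin{lemma}\label{approx}
Let $W$ be a finite $\FF_p[\Pi_S]$-module. Then $H^2(\Pi_S,W)=0$. If $W$ is generated by an element $e$ fixed by $D_v$, then the following map is surjective:
\[H^1(\Pi_S,W)\oplus H^1(D_v,\FF_pe)\to\bigoplus\nolimits_{w\in S}H^1(D_w,W).\]
\end{lemma}

\begin{proof}
Put $O=\cO_k^S$, and let $\widetilde O$ be its integral closure in the maximal extension unramified outside $S$. By \'etale descent, $W\otimes\widetilde O$ has no higher $\Pi_S$-cohomology, and $P=(W\otimes\widetilde O)^{\Pi_S}$ is a finitely generated projective $O$-module with $P\otimes_O\widetilde O=W\otimes\widetilde O$. Put $P_w=P\otimes_Ok_w=(W\otimes k_w^{\rm sep})^{D_w}$.

The Artin--Schreier sequence gives $H^2(\Pi_S,W)=0$. It also gives compatible surjections $P\to H^1(\Pi_S,W)$ and $P_w\to H^1(D_w,W)$. The latter have open kernels by Hensel's lemma, and $k_ve\subseteq P_v$ maps onto the image of $H^1(D_v,\FF_pe)$. It therefore suffices to show that $P+k_ve$ is dense in $\bigoplus_{w\in S}P_w$.

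By Serre duality, a continuous character of this sum that is trivial on $P$ has the form
\[(x_w)\mapsto\sum\nolimits_{w\in S}\mathrm{Tr}\,\mathrm{Res}_w\,\omega(x_w),\qquad\omega\in\Hom_O(P,\Omega^1_O).\]
If it is also trivial on $k_ve$, then $\omega(e)=0$ in $\Omega_k^1\otimes_k k_v$. Now $\omega$ extends to a Galois-equivariant linear map $W\otimes k^{\rm sep}\to\Omega^1_k\otimes_k k^{\rm sep}$. As $k^{\rm sep}\to k_v^{\rm sep}$ is injective, this map kills $e$. It therefore kills every conjugate of $e$, and so $\omega=0$.
\end{proof}

As a first consequence, $\cG_T$ is torsion-free. Indeed, put $S=T\cup\{v\}$. A homomorphism $\cG_T\to\ZZ/p^n$ lifts to a homomorphism $\Pi_S\to\ZZ/p^{n+1}$. By the case $W=\FF_p$ of the lemma, the lift can be corrected so as to vanish on $D_w$ for all $w\in T$. So the Pontryagin dual of $\cG_T$ is divisible.

\subsubsection{First-order deformations of $M$}\label{deform}

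Here we assume that $K$ is almost full at $v$ and that every $\Gamma_w$ with $w\in\Sigma$ is infinite. Fix a finite set $T\supseteq\Sigma'$ with $v\notin T$, and put
\[\Psi=\Hom_{\rm cont}(\Gal((K\cap k^{v,T})/k),\ZZ_p),\qquad\overline\Psi=\Hom_{\rm cont}(\cG_T,\FF_p).\]
The subgroup of $\cG_T$ fixing $K\cap k^{v,T}$ is finitely generated, and so lies in a finitely generated direct factor. Hence the image of $\Psi$ in $\overline\Psi$ has finite codimension. It is all of $\overline\Psi$ if $k^{v,T}\subseteq K$.

Each $\psi\in\Psi$ is a homomorphism on $\Gamma$ that vanishes on $G$ and on $\Gamma_w$ for $w\in\Sigma'$. It defines a continuous derivation $\partial_\psi$ of $A$ by $\partial_\psi\gamma=\psi(\gamma)\gamma$. This preserves $I_w$ for $w\in\Sigma'$, and so acts on $Y$.

Choose generators $m_1,\dots,m_d$ of $M$ consisting of the $y_w$ and elements of $N$. By \eqref{pres} and Schanuel's lemma, their module of relations is projective of rank $d$. It is thus free, as $A$ is a finite product of local rings. So we may assume that \eqref{pres} uses these generators, the columns of $\Theta$ being the relations.

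Let $\cN\subseteq\Mat_d(A)$ consist of the matrices whose row indexed by $y_w$ has entries in $I_w$, for each $w\in\Sigma'$. These are the matrices whose columns map into $N$. Hence $\Theta$ and $\partial_\psi\Theta$ lie in $\cN$, and
\[\Ext^1_A(M,N)=\cN/(\Theta\Mat_d(A)+\cN\Theta).\]
For a quotient $V$ of $N$, let $\kappa_V:\Psi\to\Ext^1_A(M,V)$ send $\psi$ to the image of $\partial_\psi\Theta$.

\begin{proposition}\label{key}
Let $V$ be a finite quotient of $N$ by an open submodule, with $pV=0$.
\begin{itemize}
\item[(i)] The dimension of the cokernel of $\kappa_V$ is bounded independently of $V$.
\item[(ii)] If $k^{v,T}\subseteq K$ and $N\to V$ extends to $M$, then $\kappa_V$ is surjective.
\item[(iii)] Let $\mathcal T$ be the closure of $\{\partial_\psi\Theta:\psi\in\Psi\}+\Theta\Mat_d(A)+\cN\Theta$. Then $\cN/\mathcal T$ is a finitely generated $\ZZ_p$-module.
\end{itemize}
\end{proposition}

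\begin{proof}
Let $\mathcal H$ be the cokernel of $H^1(\Pi,V)\to\bigoplus_{w\in\Sigma}H^1(D_w,V)$. We first embed $\Ext^1_A(M,V)$ in $\mathcal H$. Let $\widetilde M$ be an extension of $M$ by $V$. As $H^2(\Pi,V)=0$, we can lift $c$ to a cocycle $\tilde c$ in $\widetilde M$. Lift each $y_w$ to $\tilde y_w$, and put $\tilde y_v=0$. The cocycles $\sigma\mapsto\tilde c(\sigma)-(\sigma-1)\tilde y_w$ on the groups $D_w$ take values in $V$. Their class $o(\widetilde M)\in\mathcal H$ is independent of the lifts and is additive for Baer sums. If it vanishes, the lifts can be adjusted to give an element of $\mathcal Z(\widetilde M)$, which splits the extension by Lemma \ref{represent}. So $o$ is an injective homomorphism.

Next we compute $o\circ\kappa_V$. Let $M_\psi$ be $M\oplus M$ with the action
\[a(m,n)=(am,\,an+\partial_\psi(a)m).\]
The pairs with $\eta(n)=\partial_\psi\eta(m)$ form a submodule, which is an extension of $M$ by $N$. It contains each $(m_i,0)$. Evaluating the relations on these elements shows that its class is $\partial_\psi\Theta$. Push this extension out to $V$ and lift $y_w$ to $(y_w,0)$. Write $\bar c$ for the image of $c$ in $V$. A lift of $c$ has the form $(c,b)$, where $b:\Pi\to V$ satisfies
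\begin{equation}\label{b}
b(\sigma\tau)=b(\sigma)+\sigma b(\tau)+\psi(\sigma)\,\sigma\bar c(\tau).
\end{equation}
Since $\psi$ vanishes on $D_w$ for $w\in\Sigma'$, we find that $o(\kappa_V(\psi))$ is the class of $(b|_{D_w})_{w\in\Sigma}$.

Equation \eqref{b} can be solved for every $\psi\in\overline\Psi$, and $b$ is unique up to a cocycle. On each $D_w$ either $\psi$ or $\bar c$ vanishes, so $b|_{D_w}$ is a cocycle. We thus obtain a homomorphism $\beta:\overline\Psi\to\mathcal H$ through which $o\circ\kappa_V$ factors.

We now show that $\beta$ is almost surjective. Let $W=V\oplus\FF_pe$, with $\sigma e=e+\bar c(\sigma)$. The element $e$ is fixed by $D_v$. It generates $W$, because the values of $c$ generate $N$. Take cocycles $z_w:D_w\to V$ for $w\in\Sigma$, and put $z_w=0$ for $w\in T\setminus\Sigma$. Lemma \ref{approx}, with $S=T\cup\{v\}$, gives a cocycle
\[\xi(\sigma)=b'(\sigma)+\psi(\sigma)e\]
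in $W$. It is cohomologous to $z_w$ at each $w\in T$, and at $v$ it is cohomologous to $z_v$ plus a cocycle in $\FF_pe$. Being locally trivial on $T\setminus\Sigma$, it factors through $\Pi$. Also $\psi\in\overline\Psi$. The cocycle relation reads
\[b'(\sigma\tau)=b'(\sigma)+\sigma b'(\tau)+\psi(\tau)\bar c(\sigma).\]
Hence $b=\psi\bar c-b'$ solves \eqref{b}, and $b=-b'$ on each $D_w$. The coboundary of $e$ is $\bar c$, which vanishes on $D_v$. So in $H^1(D_w,V)$ we have $b'=z_v$ if $w=v$, and $b'\in z_w+\FF_p\bar c|_{D_w}$ if $w\in\Sigma'$.

The cokernel of $\beta$ therefore has dimension at most $|\Sigma'|$. If $N\to V$ extends to $M$, then $\bar c|_{D_w}$ is the coboundary of the image of $y_w$, and so $\beta$ is surjective. Since $o$ is injective, this proves (i) and (ii).

By compactness, $\cN/(\mathcal T+p\cN)$ is the inverse limit of the cokernels in (i), and so is finite. As $\cN/\mathcal T$ is a compact $\ZZ_p$-module, (iii) follows.
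\end{proof}

\subsubsection{The proof of Theorem \ref{main}}

Fix $\chi$ and $\cO\supseteq\ZZ_p[\chi]$, with uniformiser $\pi$, and put $B=\cO[[\Gamma_0]]$. The derivations $\partial_\psi$ act $\cO$-linearly on $B$ and on its localisations. Put $J_w=\chi(I_w)B$ and $\Sigma''=\Sigma'\setminus\Sigma_\chi$.

For $w\in\Sigma_\chi$ we have $J_w=(E_w)$ and $\partial_\psi E_w=0$. Here $E_w=\zeta\delta^{p^s}-1$, with $\zeta$ a root of unity and $\delta$ part of a basis of $\Gamma_0$. So $E_w$ is prime to $\pi$, and differentiating with respect to $\delta$ shows that it is square-free. For $w\in\Sigma''$ and for $w=v$, the ideal $J_w$ lies in no height one prime. Indeed, either $\Gamma_w$ has rank at least two, or $J_w$ contains both a non-zero constant and an element prime to $\pi$.

Write $\chi(\Theta)=\mathbf E\Theta^*$, where $\mathbf E$ is diagonal, with entry $E_w$ in the rows indexed by $\Sigma_\chi$ and $1$ elsewhere. Then $\det\Theta^*$ is a unit multiple of $\theta_\chi^*$, which thus lies in $R_\chi$. Let $\cN^*$ be the right ideal of $\Mat_d(B)$ of matrices whose row indexed by $w$ has entries in $J_w$, for each $w\in\Sigma''$. Then $\mathbf E\cN^*$ is the $\cO$-span of $\chi(\cN)$.

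Call a prime $\fq$ of $B$ \emph{large} if it is closed and $B/\fq$ is not finitely generated over $\ZZ_p$. Every principal prime is large. We write $L$ for the fraction field of $B/\fq$.

\begin{lemma}\label{versal}
Let $\fq$ be large. Assume that $J_w$ is finitely generated whenever $w\in\Sigma''$ and $J_w\subseteq\fq$. Then
\begin{equation}\label{star}
\cN^*_\fq=\sum\nolimits_{\psi\in\Psi}B_\fq\,\partial_\psi\Theta^*+\Theta^*\Mat_d(B_\fq)+\cN_\fq^*\Theta^*.
\end{equation}
\end{lemma}

\begin{proof}
The module $\cN^*_\fq$ is finitely generated. If \eqref{star} fails, Nakayama's lemma gives a non-zero linear map $\lambda:\cN_\fq^*\to L$ that kills the right-hand side. Consider $\lambda$ on each matrix entry of $\cN^*$. If the ideal in which the entry ranges is not contained in $\fq$, then $\lambda$ is multiplication by an element of $L$. Otherwise that ideal is finitely generated, and so is a topological quotient of some $B^n$. After scaling, $\lambda$ therefore restricts to a continuous map $\cN^*\to B/\fq$.

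The continuous map $X\mapsto\lambda(\mathbf E^{-1}\chi(X))$ on $\cN$ kills $\mathcal T$, because $\partial_\psi\mathbf E=0$ and $\cN^*\mathbf E\subseteq\cN^*$. By Proposition \ref{key}(iii), the non-zero ideal $\lambda(\cN^*)$ of the domain $B/\fq$ is finitely generated over $\ZZ_p$. This is impossible since $\fq$ is large.
\end{proof}

Suppose further that at most one $w\in\Sigma''$ has $J_w\subseteq\fq$. If there is one, list its row first and put $J=J_wB_\fq$. Otherwise put $J=B_\fq$. Let $U,U'\in\mathrm{GL}_d(B_\fq)$, with the first row of $U$ congruent to $(1,0,\dots,0)$ modulo $J$. Then $U\cN^*_\fq=\cN^*_\fq$ and $\partial_\psi U\in\cN^*_\fq$. So, by the Leibniz rule, \eqref{star} also holds for $U\Theta^*U'$.

Pivoting on unit entries, we reduce in this way to a matrix $\mathrm{diag}(\Theta_0,1)$, where $\Theta_0$ has size $r\ge0$ and entries in $\fq B_\fq$. Let $\cN_0$ consist of the $r\times r$ matrices with first row in $J$. Projecting \eqref{star} to the top left block gives
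\begin{equation}\label{star0}
\cN_0=\sum\nolimits_{\psi\in\Psi}B_\fq\,\partial_\psi\Theta_0+\Theta_0\Mat_r(B_\fq)+\cN_0\Theta_0.
\end{equation}
In $B_\fq$, the element $\theta_\chi^*$ is a unit multiple of $\det\Theta_0$.

\begin{lemma}\label{ordinary}
Let $\fq$ be a large prime that contains no $J_w$ with $w\in\Sigma''$. Then $\theta^*_\chi$ is not a product of two elements of $\fq$. If $\fq$ is stable under every $\partial_\psi$, then $\theta_\chi^*\notin\fq$.
\end{lemma}

\begin{proof}
By \eqref{star0}, the images of the matrices $\partial_\psi\Theta_0$ span $\Mat_r(L)$. If $\fq$ is stable, these images vanish, and so $r=0$. Both assertions are clear if $r=0$.

Suppose $r\ge1$, and choose $\psi_1,\dots,\psi_{r^2}$ whose matrices give a basis of $\Mat_r(L)$. The rule $\gamma\mapsto\gamma\prod_j(1+t_j)^{\psi_j(\gamma)}$ defines a continuous homomorphism $B\to(B/\fq)[[t_1,\dots,t_{r^2}]]$. This extends to a local homomorphism $B_\fq\to L[[t_1,\dots,t_{r^2}]]$, which sends $b$ to $b+\sum_jt_j\partial_{\psi_j}b$ modulo terms of degree two. The lowest-degree term of the image of $\det\Theta_0$ is $\det(\sum_jt_j\partial_{\psi_j}\Theta_0)$. After a linear change of variables this is the generic determinant, which is irreducible. So $\det\Theta_0$ is not a product of two non-units.
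\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Take $\cO=\ZZ_p[\chi]$. Lemma \ref{ordinary} applies to every height one prime $(f)$ of $B$, so $\theta_\chi^*$ is square-free. The ideal $(\pi)$ is stable under $\partial_\psi$. So is $(f)$ if $f$ divides some $E_w$, since $E_w$ is square-free and $\partial_\psi E_w=0$. Hence these primes do not divide $\theta^*_\chi$. In particular $\pi\nmid\chi(\theta)$ for all $\chi$, so $\det\Theta$ is a unit at each height one prime of $A$ that contains $p$. This proves (i).

Now let $\fp=\chi^{-1}(fR_\chi)$ with $p\notin\fp$. If $f\mid\theta^*_\chi$, then $M_\fp$ has length one and $Y_\fp=0$. Otherwise $\Theta^*$ is invertible at $f$, and $M_\fp$ is isomorphic to the cokernel $Y_\fp$ of $\mathbf E$. In that case the surjection $\eta_\fp$ is bijective. Theorem \ref{algebra}(ii) provides a map $\varphi:M\to\mathcal E$ that is bijective at the primes of the first kind. Since $Y$ is a quotient of $M$, both vanish at the height one primes containing $p$. So $(\varphi,\eta)$ is a pseudo-isomorphism.

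The modules $Y_v$ and $\ZZ_p$ are pseudo-null. Comparing lengths in \eqref{cl} shows that $\Cl(\cO^\Sigma_K)_p$ equals $M$ at the primes of the first kind and vanishes at all other height one primes. So $\varphi$ restricts to a pseudo-isomorphism on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We may enlarge $\cO$, and so assume that it contains all the roots of unity used below. For each $w\in\Sigma''$ choose a closed subgroup of $\Gamma_w$ that contains $G_w$ and has rank $\min(3,\operatorname{rank}\Gamma_w)$. Choose the basis of $\Gamma_0$ so that the projections of these subgroups lie in the span of its first $n_0$ members. Put $B_n=\cO[[X_1,\dots,X_n]]$.

Let $\mathfrak a_w\subseteq B_{n_0}\cap J_w$ be the ideal of $B_{n_0}$ generated by the $\chi(\gamma)-1$, for $\gamma$ in the chosen subgroup. It is the unit ideal or has height at least three, except in the following two cases. In these it has height two, and $\mathfrak a_wB=J_w=(b_1,b_2)$ with $\partial_\psi b_i=0$.
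\begin{itemize}
\item[(a)] $\Gamma_w$ has rank two and $\chi(G_w)=1$. By elementary divisors, $b_i=\zeta_i\epsilon_i^{p^{s_i}}-1$, where $\epsilon_1,\epsilon_2$ are part of a basis of $\Gamma_0$ and the $\zeta_i$ are roots of unity of $p$-power order. The minimal primes are $\fr=(\xi_1\epsilon_1-1,\xi_2\epsilon_2-1)$ with $\xi_i^{p^{s_i}}=\zeta_i$. The ideals $\mathfrak a_w$ and $\fr$ agree after localising at $\fr$.
\item[(b)] $\Gamma_w$ has rank one and $\chi(G_w)$ is a non-trivial $p$-group, generated by $\zeta$ say. Then $b_1=\zeta-1$ and $b_2=(1+X)^{p^s}-1$. Here $X=\xi\epsilon-1$, with $\epsilon$ part of a basis and $\xi$ a root of unity of $p$-power order. The only minimal prime is $\fr=(\pi,X)$.
\end{itemize}
Call these finitely many primes $\fr$ \emph{exceptional}. We claim that $\theta^*_\chi$ is not a product of two elements of $\fq=\fr B$.

The prime $\fq$ is large, and is stable under each $\partial_\psi$. The elements of $\Gamma_0$ that become constant in $B/\fq$ form the saturation of the projection of $\Gamma_w$. By our hypothesis, $w$ is therefore the only place in $\Sigma''$ with $J_w\subseteq\fq$. Thus \eqref{star0} holds, and $r\ge1$. By stability, its right-hand side has all entries in $\fq B_\fq$, and this forces $r=1$. Write $\Theta_0=(h)$, with $h=u_1b_1+u_2b_2$. Then \eqref{star0} says that $J$ is generated by $h$ and the $\partial_\psi h$.

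In case (a), write $B=B'[[X',X'']]$, where $X',X''$ are the two generators of $\fr$, and put $\mathcal R=\mathrm{Frac}(B')[[X',X'']]$. In case (b), write $B=B'[[X]]$ and put $\mathcal R=B'_{(\pi)}[[X]]$. In both cases $\mathcal R$ is a regular local ring of dimension two with residue field $L$, and $B_\fq\to\mathcal R$ is local. As $J\mathcal R$ has height two, $b_1,b_2$ is a basis of $J/\fq J$. So $(u_1,u_2)$ and the vectors $(\partial_\psi u_1,\partial_\psi u_2)$ span $L^2$. Since $\fq$ is stable, $u_1$ and $u_2$ are units, and some $\partial_\psi(u_1/u_2)$ is non-zero in $L$.

In case (a), it follows that $h\notin\fq^2B_\fq$, as required. In case (b), it follows that $u_1/u_2$ is not a $p$th power in $L$. We may assume that $\zeta-1$ has valuation $\nu p^s$ in $\cO$, with $\nu$ an integer. Filter $\mathcal R$ by giving $\pi$ weight $1$ and $X$ weight $\nu$, so that the graded ring is $L[\pi,X]$. As $\zeta-1$ divides $p$, the leading form of $b_2$ is $X^{p^s}$. The leading form of $h$ is thus
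\[u_2\bigl(X^{p^s}+\alpha(u_1/u_2)\pi^{\nu p^s}\bigr),\]
with $\alpha$ a non-zero element of the finite field $\cO/\pi$. This is irreducible: either $s=0$, or $\alpha u_1/u_2$ is not a $p$th power. So $h$ is not a product of two non-units, and the claim is proved.

Now suppose that $\theta_\chi^*=fg$ with $f$ and $g$ non-units. By the claim, no $\fr B$ contains both $f$ and $g$. As $\fr B=\varprojlim_n\fr B_n$, there is an $n\ge\max(n_0,3)$ such that no $\fr B_n$ contains both of their images in $B_n$. Let $\fq_n$ be a prime of $B_n$ minimal over these images, so that it has height at most two.

If $\fq_n$ contained some $\mathfrak a_w$, then by going-down $\fq_n\cap B_{n_0}$ would be an exceptional prime $\fr$. This would give $\fq_n=\fr B_n$, which we have excluded. Also $\dim B_n/\fq_n\ge2$. So the inverse image of $\fq_n$ in $B$ is large, contains no $J_w$ with $w\in\Sigma''$, and contains $f$ and $g$. This contradicts Lemma \ref{ordinary}.
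\end{proof}

\subsubsection{The proof of Theorem \ref{generic}}

Choose $T\supseteq\Sigma'$ with $k^{v,T}\subseteq K$. Let $K'$, $A'$ and $M'$ be as in the proof of Proposition \ref{general}. The results of \S\ref{deform} apply to $K'$, and the groups $\Psi$ and $\Delta$ are the same for $K$ and $K'$. Let $\fm$ and $\FF$ be the maximal ideal and residue field of $A'_\chi$, and put $V=M'_\chi/\fm M'_\chi\cong\FF^d$. By \eqref{pres}, $M'_\chi$ has a free resolution given by a $d\times d$ matrix $\Theta'$ with entries in $\fm$. So $\Ext^1_{A'}(M',V)=\Mat_d(\FF)$.

The hypothesis on $\chi$ implies that the $\chi$-component of $Y$ is zero. So $N$ surjects onto $V$, by a map that extends to $M'$, and $\kappa_V$ is surjective by Proposition \ref{key}(ii). Now $\kappa_V(\psi)$ is the push-out of the extension $M'_\psi$ along $M'\to V$. It can therefore be computed from any presentation, and equals $\partial_\psi\Theta'$ modulo $\fm$.

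The image $\Theta$ of $\Theta'$ in $\Mat_d(A_\chi)$ presents $M_\chi$, and its determinant generates $A_\chi\theta$. The projection $A'\to A$ commutes with $\partial_\psi$, so the reductions of the matrices $\partial_\psi\Theta$ fill $\Mat_d(\FF)$. Since
\[\partial_\psi=\sum\nolimits_l\psi(\delta_l)(1+X_l)\frac{\partial}{\partial X_l},\]
we may reorder the variables so that the reductions of $\partial\Theta/\partial X_l$, for $l\le d^2$, form a basis of $\Mat_d(\FF)$.

Put $C=\ZZ_p[\chi][H][[X_l:l>d^2]]$. The entries of $\Theta$ are then $d^2$ elements of the maximal ideal of $C[[X_1,\dots,X_{d^2}]]$ with invertible Jacobian. By the formal inverse function theorem, applied modulo each open ideal of $C$, they form a system of power series coordinates over $C$. We take them as the $Z_{ij}$. \qed

\subsubsection{The proof of Corollary \ref{towers}}

In (i), $\Gamma$ has the required form by \cite[\S2.2]{bp}. The field $K$ contains $k^{v,\{\infty\}}$, and so is full at $v$. Each $w\in\Sigma'$ has finite inertia group. By Lemma \ref{approx} with $W=\FF_p$, the Frobenius elements of these places are linearly independent in $\cG_{\{\infty\}}/p$. As $\cG_{\{\infty\}}$ is torsion-free, they are independent over $\ZZ_p$. So the groups $\Gamma_w$ with $w\in\Sigma'$ have rank one and are pairwise incommensurable, and all parts of Theorem \ref{main} apply. Each $w\in\Sigma'$ has infinite residue degree. Thus $Y^0\subseteq Y_v$ in \eqref{pic}, and $\Pic^0(K)_p\to\Cl(\cO_K^\Sigma)_p$ is a pseudo-isomorphism. This proves (i).

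In (ii), $v$ is totally ramified, $\Gamma_\infty=\FF_q^\times\subseteq\Delta$, and $K$ is full at $v$. If $\chi$ is non-trivial on $\FF_q^\times$, apply Theorem \ref{generic} with $\Sigma=\{v,\infty\}$. Otherwise apply it to the fixed field of $\FF_q^\times$, with $\Sigma=\{v\}$; this does not change the $\chi$-components of the class groups. In both cases the $\chi$-components of $\ZZ_p$ and of all the $Y_w$ vanish. So \eqref{cl} and \eqref{pic} identify $M_\chi$ with the $\chi$-component of $\Pic^0(K)_p$. The same holds at the level of $F$, and Nakayama's lemma then gives the value of $d$. \qed

\begin{remark}
In \cite{abbl} it is shown that the Fitting ideal of the module in Corollary \ref{towers}(ii) is generated by a Stickelberger series that is non-zero modulo $p$. The corollary shows that this series vanishes modulo $p$ to order exactly $d$, and that it is irreducible modulo $p$ when $d\ge1$. It also gives all the higher Fitting ideals, as ideals of minors of a generic matrix. The proof of Theorem \ref{generic} uses only finitely many variables, so the same description holds over $K_n$ for all large $n$.
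\end{remark}

\begin{remark}\label{mu}
Almost fullness cannot be omitted from Theorem \ref{main}(i), as a construction of Iwasawa \cite{iw} shows. Take distinct places $v$ and $w$ of a function field $k_0$, put $K_0=k_0^{v,\{w\}}$, and let $k/k_0$ be cyclic of degree $p$ and ramified exactly at $w$. Put $K=K_0k$, and let $\Sigma$ be the set of places above $v$. Their decomposition groups are infinite.

The element $\theta$ is the product of the twists of the Stickelberger element of $K_0/k_0$ by the characters of $\Gal(k/k_0)$. Modulo $\zeta_p-1$, each non-trivial twist is congruent to the $\{v,w\}$-truncated element for $K_0/k_0$. This is zero, because $w$ splits completely in $K_0$. Hence $p$ divides $\theta$.
\end{remark}

\begin{remark}\label{reducible}
The hypothesis in Theorem \ref{main}(iii) cannot be omitted either. Take $k=\FF_p(t)$, $v=\infty$ and $\Sigma'=\{w_1,w_2\}=\{0,1\}$. The $\Sigma$-units $f_1=t$ and $f_2=t-1$ are independent modulo $p$th powers in each $k_{w_i}^\times$. So there are continuous homomorphisms $\rho_i$ from $k_{w_i}^\times$ onto $\ZZ_p^2=\langle\gamma_1,\gamma_2\rangle$ with $\rho_i(f_i)=\gamma_i$ and $\rho_i(f_j)=1$ for $j\ne i$. By Lemma \ref{approx} and successive approximation, they are the local reciprocity maps of a $\ZZ_p^2$-extension unramified outside $\Sigma$. Let $K$ be its composite with $k^{v,\Sigma'}$. Then $K$ is full at $v$, $\Gamma=\cG_{\Sigma'}\times\ZZ_p^2$, and $\Gamma_{w_1}=\Gamma_{w_2}=\ZZ_p^2$.

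Put $b_i=\gamma_i-1$. Two rows of $\Theta$ lie in $(b_1,b_2)$, so $\theta=\alpha b_1^2+ub_1b_2+\beta b_2^2$ for some $\alpha,u,\beta\in A$. By Tan's proof of the $p$-part of Gross's refined class number formula \cite{tan}, $\theta$ is congruent to a unit multiple of $b_1b_2$ modulo the closure of the cube of the augmentation ideal. So $u$ is a unit and $\alpha,\beta$ are not. By Hensel's lemma the quadratic form factors, and $\theta^*_1=\theta$ is reducible.
\end{remark}

\end{document}
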